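\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Directed triangles and rainbow triangles]{A rank inequality for the Caccetta-H\"aggkvist conjecture, and rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caccetta and H\"aggkvist conjectured that an oriented graph on $n$ vertices with minimum out-degree at least $\frac n3$ has a directed triangle. We prove this for minimum out-degree at least $0.3428n$. The best published bound, $0.3465n$, was obtained with flag algebras. Our proof is short and uses no computer. It estimates the rank of one matrix in two ways, and gives an inequality that is tight for the standard extremal example. We also consider Aharoni's rainbow generalization, and show that for large $n$, any $n$ disjoint sets of edges on $n$ vertices, each of size at least $0.379n$, have a rainbow triangle. Here the previous bound was $0.3988n$.
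\end{abstract}

\maketitle

\section{Introduction}

How short a directed cycle does a large minimum out-degree force? The expected answer dates from 1978:

\begin{conjecture}[Caccetta-H\"aggkvist \cite{ch}]\label{chconj}
Let $r$ be a positive integer. If all out-degrees in an $n$-vertex digraph are at least $\frac nr$, then some directed cycle has length at most $r$.
\end{conjecture}

The first open case is $r=3$. The known approximations to it replace $\frac n3$ by $cn$, for a constant $c>\frac13$. Caccetta and H\"aggkvist \cite{ch} obtained $c=0.3820$. This was lowered to $0.3798$ by Bondy \cite{bon}, to $0.3543$ by Shen \cite{s98}, to $0.3532$ by Hamburger, Haxell and Kostochka \cite{hhk}, and to $0.3465$ by Hladk\'y, Kr\'al' and Norin \cite{hkn}, who used flag algebras. Recently OpenAI \cite{oai} proved Seymour's second neighbourhood conjecture (see \cite{bcct} for a shorter proof). This yields the case $r=3$ when the in-degrees are also at least $\frac n3$, but leaves the case itself open.

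Aharoni proposed an undirected strengthening of Conjecture \ref{chconj}. An \emph{edge-coloured graph} is a simple graph whose edges are partitioned into \emph{colour classes}, and a subgraph is \emph{rainbow} if it has at most one edge from each class.

\begin{conjecture}[Aharoni, see \cite{adh}]\label{aharoniconj}
Let $r$ be a positive integer. An $n$-vertex edge-coloured graph having $n$ colour classes of size at least $\frac nr$ has a rainbow cycle of length at most $r$.
\end{conjecture}

Conjecture \ref{chconj} is recovered by colouring each arc of a digraph by its tail. Conjecture \ref{aharoniconj} is known up to an additive error in the length of the cycle \cite{hllx,hh}, which gives no information on triangles. For $r=3$, Aharoni, DeVos and Holzman \cite{adh} showed that classes of size $0.4n$ suffice, and Hompe, Qu and Spirkl \cite{hqs} lowered this to $0.3988n$.

This paper deals with the case $r=3$ of both conjectures. Its main result is an inequality between the numbers of arcs and of non-adjacent pairs in a digraph without short cycles (Theorem \ref{ineq}). This gives the constant $0.3428$ in Conjecture \ref{chconj} (Theorem \ref{main}). The inequality comes from a matrix argument adapted from \cite{oai}. Its effect is that the loss in the usual induction step enters the final bound quadratically, instead of linearly. By a separate counting argument we obtain the constant $0.379$ in Conjecture \ref{aharoniconj}, for large $n$ (Theorem \ref{rainbow}).

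We do not reach the conjectured value $\frac13$ in either problem. Also, for digraphs the constant $0.3388$, which is smaller than ours, has been attributed to an unpublished computation of de Joannis de Verclos, Sereni and Volec. We know of no written account of it, and to our knowledge Theorem \ref{main} is the best bound for which a proof is available.

\section{Directed triangles}

Digraphs here are finite, nonempty and without parallel arcs. A digraph is \emph{$3$-free} if it has no directed cycle of length at most $3$. We write $u\to v$ if $uv$ is an arc, $N^+(v)$ for the set of out-neighbours of $v$, and $N^+(Y)=\bigcup_{y\in Y}N^+(y)$. The subdigraph of $D$ induced on $Y$ is $D[Y]$. Let $\alpha$ be the real root of
\begin{equation}\label{cubic}
2\alpha^3-7\alpha^2+8\alpha-2=0.
\end{equation}
It satisfies $0.3427<\alpha<0.3428$.

\begin{theorem}\label{main}
Every $3$-free digraph on $n$ vertices has a vertex of out-degree at most $\alpha(n-1)$.
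\end{theorem}

For a real number $s>0$, call a digraph \emph{$s$-expanding} if
\[ |N^+(Y)\setminus N^+(v)|\ge s|Y| \quad\text{for every vertex $v$ and every } Y\subseteq N^+(v). \]
Theorem \ref{main} will be deduced from the following inequality.

\begin{theorem}\label{ineq}
Let $D$ be a $3$-free, $s$-expanding digraph with $m$ arcs and $\overline m$ unordered pairs of distinct non-adjacent vertices. Then
\[ m\le \Big(s+\frac1s\Big)\overline m. \]
\end{theorem}

In a $3$-free digraph, every vertex of $N^+(Y)\setminus N^+(v)$ is distinct from $v$ and non-adjacent to it. So taking $Y=N^+(v)$ and summing over $v$ gives $m\le\frac2s\overline m$. For $s=1-\rho$, the coefficient $\frac2s$ exceeds $2$ by $\frac{2\rho}{1-\rho}$, whereas $s+\frac1s$ exceeds $2$ only by $\frac{\rho^2}{1-\rho}$.

\begin{example}
On the vertex set $\mathbb Z_{3k+1}$, let $i\to i+j$ for $1\le j\le k$. This is the standard extremal example for the case $r=3$ of Conjecture \ref{chconj}. The map $y\mapsto y+k$ shows that it is $1$-expanding. Since $m=k(3k+1)=2\overline m$, Theorem \ref{ineq} holds with equality.
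\end{example}

The proof of Theorem \ref{ineq} rests on a lemma about the diagonals of directed $4$-cycles. The idea of factoring a matrix of $4$-cycles through each of the two diagonals, and comparing ranks, is taken from the proof of the pruning lemma in \cite{oai}. The link between matchings and generic ranks is due to Edmonds \cite{ed}. Say that a set $X$ of vertices \emph{can be matched into} a set $X'$ if there is an injection $f:X\to X'$ with $x\to f(x)$ for all $x\in X$.

\begin{lemma}\label{ranklemma}
Let $F$ be a digraph with a vertex partition $\{V_1,V_2,V_3,V_4\}$, in which every arc goes from some $V_i$ to $V_{i+1}$ (indices modulo $4$). Let $E_i$ be the set of arcs leaving $V_i$. Suppose that $Z\subseteq V_1\times V_3$ and $W\subseteq V_2\times V_4$ satisfy:
\begin{enumerate}
\item If $abcd$ is a directed $4$-cycle with $a\in V_1$, then $(a,c)\in Z$ and $(b,d)\in W$.
\item For every $a\in V_1$, the set $N^+(a)$ can be matched into $\{c \mid (a,c)\in Z\}$.
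\item For every $c\in V_3$, the set $N^+(c)$ can be matched into $\{a \mid (a,c)\in Z\}$.
\end{enumerate}
Then $|E_1|+|E_3|\le |Z|+|W|$.
\end{lemma}

\begin{proof}
Assign independent indeterminates $x_{uv}$ to the arcs $uv\in E_2\cup E_4$, and put $x_{uv}=0$ if $uv$ is not an arc. Ranks are taken over the field of rational functions in these indeterminates. Define an $E_1\times E_3$ matrix $M$ by
\[ M(ab,cd)=x_{bc}\,x_{da}. \]
This entry is nonzero exactly when $abcd$ is a directed $4$-cycle.

Fix $(b,d)\in V_2\times V_4$, and consider the submatrix of $M$ formed by the rows with head $b$ and the columns with head $d$. Each of its entries is the product of $x_{da}$, which depends only on the row, and $x_{bc}$, which depends only on the column. So it has rank at most $1$, and by the first condition it is zero unless $(b,d)\in W$. These submatrices partition the entries of $M$, and hence
\begin{equation}\label{upper}
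\operatorname{rank}M\le |W|.
\end{equation}

Next define an $E_1\times Z$ matrix $A$ and an $E_3\times Z$ matrix $B$ by
\[
A\big(ab,(a',c')\big)=\begin{cases}x_{bc'}&\text{if }a'=a,\\0&\text{otherwise,}\end{cases}
\qquad
B\big(cd,(a',c')\big)=\begin{cases}x_{da'}&\text{if }c'=c,\\0&\text{otherwise.}\end{cases}
\]
The $(ab,cd)$ entry of $AB^T$ is $x_{bc}x_{da}$ if $(a,c)\in Z$, and is zero otherwise. By the first condition, $AB^T=M$.

The matrix $A$ is block diagonal, with one block for each $a\in V_1$. This block is $(x_{bc})$, where $b$ ranges over $N^+(a)$ and $c$ over the vertices with $(a,c)\in Z$. Its nonzero entries are distinct indeterminates. So the matching in the second condition gives a minor using all of its rows, one of whose monomials cannot cancel. Thus every block has independent rows, and $\operatorname{rank}A=|E_1|$. In the same way the third condition gives $\operatorname{rank}B=|E_3|$. By Sylvester's rank inequality,
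\[ \operatorname{rank}M\ge \operatorname{rank}A+\operatorname{rank}B-|Z|=|E_1|+|E_3|-|Z|. \]
Together with \eqref{upper}, this proves the lemma.
\end{proof}

The gain in Theorem \ref{ineq} comes from applying the lemma with parts of unequal sizes.

\bigskip

\noindent{\it Proof of Theorem \ref{ineq}: } Decreasing $s$ preserves the hypothesis, so by continuity we may assume that $s=\frac pq$ for positive integers $p,q$. Let $V=V(D)$. Take four disjoint sets, of which $V_1,V_3$ are copies of $V\times\{1,\ldots,q\}$ and $V_2,V_4$ are copies of $V\times\{1,\ldots,p\}$. We say that $(v,j)$ \emph{lies over} $v$. Form $F$ by placing an arc from a vertex of $V_i$ over $u$ to a vertex of $V_{i+1}$ over $v$ whenever $u\to v$ in $D$. Let $Z\subseteq V_1\times V_3$ and $W\subseteq V_2\times V_4$ consist of the pairs lying over two distinct non-adjacent vertices. Then
\[ |E_1|=|E_3|=pqm,\qquad |Z|=2q^2\overline m,\qquad |W|=2p^2\overline m. \]

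A directed $4$-cycle of $F$ lies over a closed directed walk of length $4$ in $D$. Opposite vertices of this walk are distinct, as $D$ has no cycle of length at most $2$. They are non-adjacent, as an arc between them in either direction would close a directed triangle. So the first condition of Lemma \ref{ranklemma} holds.

Now let $a\in V_1$ lie over $v$, let $X$ be a set of out-neighbours of $a$ in $F$, and let $Y\subseteq N^+(v)$ be the set of vertices over which the members of $X$ lie. Then $|X|\le p|Y|$. Every $c\in V_3$ over a vertex of $N^+(Y)\setminus N^+(v)$ has an in-neighbour in $X$ and satisfies $(a,c)\in Z$. There are at least $qs|Y|=p|Y|\ge|X|$ such vertices $c$. Hall's theorem gives the second condition, and the third follows by symmetry. Therefore $2pqm\le 2(p^2+q^2)\overline m$, as required.
\quad\quad$\Box$

\bigskip

To apply Theorem \ref{ineq} we need expansion. As in \cite{ch,s98}, it is supplied by vertices of small out-degree in subsets of out-neighbourhoods.

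\begin{corollary}\label{local}
Let $0\le\rho<1$ and let $D$ be a $3$-free digraph on $n$ vertices. Suppose that for every vertex $v$ and every nonempty $Y\subseteq N^+(v)$, the digraph $D[Y]$ has a vertex of out-degree at most $\rho|Y|$. Then the minimum out-degree $k$ of $D$ satisfies
\[ k\le \frac{2-2\rho+\rho^2}{2(3-3\rho+\rho^2)}\,(n-1)=\left(\frac13+\frac{\rho^2}{6(3-3\rho+\rho^2)}\right)(n-1). \]
\end{corollary}

\begin{proof}
Deleting arcs preserves the hypotheses, so we may assume that all out-degrees equal $k$. Let $Y\subseteq N^+(v)$ be nonempty, and let $u\in Y$ have out-degree at most $\rho|Y|$ in $D[Y]$. Since $|N^+(u)|=|N^+(v)|$,
\[ |N^+(Y)\setminus N^+(v)|\ge|N^+(u)\setminus N^+(v)|=|N^+(v)\setminus N^+(u)|\ge(1-\rho)|Y|. \]
So $D$ is $s$-expanding for $s=1-\rho$. We have $m=nk$ and $\overline m=\binom n2-nk$. Theorem \ref{ineq} now gives $k\le(s+\frac1s)(\frac{n-1}2-k)$, that is, $k\le\frac{1+s^2}{2(1+s+s^2)}(n-1)$.
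\end{proof}

\noindent{\it Proof of Theorem \ref{main}: } We use induction on $n$, the case $n=1$ being trivial. An out-neighbourhood has fewer than $n$ vertices, so the hypothesis of Corollary \ref{local} holds with $\rho=\alpha$. Equation \eqref{cubic} can be written as $2-2\alpha+\alpha^2=2\alpha(3-3\alpha+\alpha^2)$. Hence the corollary gives a vertex of out-degree at most $\alpha(n-1)$.
\quad\quad$\Box$

\bigskip

\section{Arbitrary colour classes}

We turn to Conjecture \ref{aharoniconj}, for which we prove:

\begin{theorem}\label{rainbow}
Let $G$ be an edge-coloured graph on $n$ vertices with $n$ colour classes, each of size at least $0.379n$. If $n$ is sufficiently large, then $G$ has a rainbow triangle.
\end{theorem}

The proof occupies the next section. Here we prepare for it by orienting $G$ so that almost all of its triangles behave as they would in a colouring obtained from a digraph.

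Let $d_i(v)$ be the number of edges of colour $i$ at $v$. Direct each edge $uv$ of colour $i$ from $u$ to $v$ if $d_i(u)>d_i(v)$, and arbitrarily if $d_i(u)=d_i(v)$. We write $d(v)$, $d^+(v)$ and $d^-(v)$ for the degree, out-degree and in-degree of $v$. Partition $N^+(v)$ according to the colours of the edges from $v$, and call the parts the \emph{stars at $v$}. (Stars at different vertices are regarded as different, even if they are equal as sets.) A triangle is \emph{good} if it consists of a vertex $v$ and two members of one star at $v$, and \emph{bad} otherwise. In a good triangle both edges at this vertex $v$ are directed away from it, which gives:

\begin{observation}\label{obs}
If a good triangle contains a path $x\to y\to z$, then $y$ and $z$ belong to the same star at $x$.
\end{observation}

\begin{lemma}\label{badlemma}
If $G$ has $n$ colour classes of size $k$ and no rainbow triangle, then it has at most $5nk^{3/2}$ bad triangles.
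\end{lemma}

\begin{proof}
A bad triangle has two edges of some colour $i$ meeting at a vertex $v$, and at least one of them is directed into $v$. So it suffices to show, for each $i$, that the sum of $d_i(v)$ over the arcs $u\to v$ of colour $i$ is at most $5k^{3/2}$. The arcs with $d_i(v)\le\sqrt k$ contribute at most $k^{3/2}$. Every other arc has $d_i(u)\ge d_i(v)>\sqrt k$. Fewer than $2\sqrt k$ vertices $u$ satisfy $d_i(u)>\sqrt k$, so these arcs contribute at most $2\sqrt k\sum_v d_i(v)=4k^{3/2}$.
\end{proof}

The main remaining difference from the directed problem is that a vertex may have several stars, or none. Thus only the average out-degree is known, and Theorem \ref{main} does not apply. This difficulty arises even in nearly extremal colourings. A construction in \cite{adh} joins an independent set of size $k$ completely to two disjoint cliques of size $k$, and colours the resulting $3k^2-k$ edges with classes of size at most $k$ and no rainbow triangle. Each vertex of the independent set has two stars of size $k$.

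\section{Proof of Theorem \ref{rainbow}}

Suppose that $n$ is large and $G$ has no rainbow triangle. By deleting edges, we may assume that every colour class has size exactly $k=\lceil0.379n\rceil$. So $G$ has $nk$ edges, and $n<2.6386k$. Orient $G$ as above. Let $b$ be the number of bad triangles, and let $b(v)$ and $b(uv)$ count those containing the vertex $v$ and the edge $uv$, respectively. By Lemma \ref{badlemma}, $b=O(n^{5/2})$.

For an edge $uv$, let $q(uv)$ be the number of vertices adjacent to neither $u$ nor $v$, and let $Q$ be the sum of $q(uv)$ over all edges. For a star $S$ at $v$, put $q(S)=\sum_{u\in S}q(vu)$. For a set $X$ of vertices, let $e(X)$ be the number of edges inside $X$, and put $\overline e(X)=\frac12|X|^2-e(X)$. This is the number of non-adjacent pairs in $X$ plus $\frac12|X|$, so it is nonnegative and increases with $X$.

We begin with Goodman's count of triangles \cite{go}, keeping the term $Q$ as in \cite{hqs}.

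\begin{lemma}\label{identity}
With the second sum taken over all stars,
\[ \sum_v(d(v)-2k)^2+\sum_S\Big(q(S)+3\overline e(S)+\tfrac32|S|(k-|S|)\Big)=nk\big(n-\tfrac52k\big)+3b. \]
\end{lemma}

\begin{proof}
An edge $uv$ lies in $d(u)+d(v)-n+q(uv)$ triangles, and the total number of triangles is $\sum_Se(S)+b$. Summing over the edges gives
\[ \sum_vd(v)^2-n^2k+Q=3\sum_Se(S)+3b. \]
Now substitute $\sum_vd(v)^2=\sum_v(d(v)-2k)^2+4nk^2$, $Q=\sum_Sq(S)$ and $e(S)=\frac12|S|^2-\overline e(S)$, and use $\sum_S|S|=nk$.
\end{proof}

All terms on the left-hand side are nonnegative, and the right-hand side is at most $0.1386nk^2+3b$. Since $0.1386\cdot2.6386<0.366$ and $n$ is large, it follows that
\begin{equation}\label{Qbound}
Q\le0.366k^3.
\end{equation}

The next lemma is an averaged form of an argument of Shen \cite{s98}, which tolerates vertices of small out-degree. Define
\[ h(z)=\min\big\{\tfrac k5,\ \max\{0,\,k-d^+(z)\}\big\},\qquad h(X)=\sum_{z\in X}h(z). \]

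\begin{lemma}\label{starlemma}
Every star $S$ at a vertex $v$ satisfies
\[ q(S)+3\overline e(S)+h(S)\ge\frac{k|S|}5-\frac{3k^2}{50}-\frac{14b}k-2b(v). \]
\end{lemma}

\begin{proof}
Let $U=\{z\in S\mid h(z)<\frac k5\}$. Since $h=\frac k5$ on $S\setminus U$, we have to show that
\begin{equation}\label{goal}
q(S)+3\overline e(S)+h(U)\ge\frac{k|U|}5-\frac{3k^2}{50}-\frac{14b}k-2b(v).
\end{equation}
We may assume that $|U|>\frac{3k}{10}$, as otherwise the right-hand side is not positive. For $u\in S$, let $\overline d(u)$ be the number of vertices in $S\setminus\{u\}$ not adjacent to $u$.

Fix an arc $u\to z$ inside $U$, and let $p(u,z)$ be the number of $y\in U$ with $u\to y\to z$. Each such $y$ forms a triangle with the edge $uz$, and so does each out-neighbour of $z$ that is adjacent to $u$. These vertices are all distinct. By Observation \ref{obs}, all but at most $b(uz)$ of them belong to the star at $u$ containing $z$, which has size at most $k$. As $z\in U$, we have $d^+(z)\ge k-h(z)$. Hence at least $p(u,z)-h(z)-b(uz)$ out-neighbours of $z$ are not adjacent to $u$.

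Let $x$ be one of these. If $x$ is not adjacent to $v$, then it is counted by $q(vu)$. Otherwise, either the triangle $vzx$ is bad, or $x\in S$ by Observation \ref{obs}. Therefore
\begin{equation}\label{arc}
q(vu)+\overline d(u)+h(z)+b(vz)\ge p(u,z)-b(uz).
\end{equation}

Sum \eqref{arc} over all arcs $u\to z$ inside $U$. Each vertex occurs at most $|U|$ times as $u$, and at most $|U|$ times as $z$. So the left-hand sides add up to at most
\[ |U|\big(q(S)+2\overline e(S)+h(U)+2b(v)\big). \]
The terms $b(uz)$ add up to at most $3b$. The terms $p(u,z)$ add up to the number of transitive triangles in $U$. Every cyclic triangle is bad, and a non-adjacent pair lies in fewer than $|U|$ triples of $U$. So the number of transitive triangles in $U$ is at least
\[ \binom{|U|}3-|U|\Big(\overline e(U)-\frac{|U|}2\Big)-b\ \ge\ \frac{|U|^3}6-|U|\,\overline e(S)-b. \]
Dividing by $|U|$, we obtain
\[ q(S)+3\overline e(S)+h(U)\ge\frac{|U|^2}6-\frac{4b}{|U|}-2b(v). \]
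This implies \eqref{goal}, because $\frac16\big(|U|-\frac{3k}5\big)^2\ge0$ and $|U|>\frac{3k}{10}$.
\end{proof}

We now share the left-hand side of Lemma \ref{identity} among the vertices. Put
\[ \Phi(v)=(d(v)-2k)^2-d^-(v)h(v)+\sum_{S\text{ at }v}\Big(q(S)+3\overline e(S)+h(S)+\tfrac32|S|(k-|S|)\Big). \]
A vertex $z$ belongs to exactly $d^-(z)$ stars, so the terms involving $h$ cancel when we sum over $v$. Thus
\begin{equation}\label{total}
\sum_v\Phi(v)\le0.1386nk^2+3b.
\end{equation}

\begin{lemma}\label{vertexlemma}
Every vertex $v$ satisfies
\[ \Phi(v)\ge0.14k^2+0.61k\big(d^+(v)-k\big)-\frac{14b}k-11b(v). \]
\end{lemma}

\begin{proof}
Write $d^+(v)=xk$ and $\Phi(v)+\frac{14b}k+11b(v)=\varphi k^2$. We must prove that $\varphi\ge0.14+0.61(x-1)$. Let the stars at $v$ have sizes $s_1k,s_2k,\ldots$, and let $\sigma\le1$ be the largest $s_j$ (with $\sigma=0$ if there are no stars). Set
\[ R=\frac\sigma5+\frac32\Big(x-\sum_js_j^2\Big). \]
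Applying Lemma \ref{starlemma} to a largest star, if there is one, we get
\begin{equation}\label{phibound}
\varphi\ge\frac{(d(v)-2k)^2-d^-(v)h(v)}{k^2}+R-0.06.
\end{equation}
Note also that $\sum_js_j^2\le\sigma x$.

\smallskip

\noindent{\it Case 1: $x\le1$.} Let $\eta=1-x$ and $\theta=h(v)/k=\min\{\eta,0.2\}$. Since $\sigma\le x\le1$,
\[ R\ge\frac{\sigma x}5+\frac32x(1-\sigma)=\frac x5+1.3x(1-\sigma)\ge0.2-0.2\eta+1.3\eta(1-\eta). \]
We have $d^-(v)=(d(v)-2k)+(1+\eta)k$. By completing the square, the first term on the right of \eqref{phibound} is at least $-(1+\eta)\theta-\frac14\theta^2$. So it suffices to check that
\[ 0.41\eta+1.3\eta(1-\eta)\ge(1+\eta)\theta+\tfrac14\theta^2. \]
For $\eta\le0.2$, the left-hand side is at least $1.45\eta$ and the right-hand side is at most $1.25\eta$. On the interval $[0.2,1]$, the left-hand side is concave and the right-hand side equals $0.21+0.2\eta$. The inequality holds at $\eta=0.2$, and with equality at $\eta=1$, so it holds throughout.

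\smallskip

\noindent{\it Case 2: $1<x\le1.59$.} Consider the concave function
\[ f(t)=\frac t5+\frac32\big(x-t^2-(x-t)^2\big). \]
If $\sigma\ge\frac x2$, then $R\ge f(\sigma)\ge\min\{f(\frac x2),f(1)\}$. If $\sigma<\frac x2$, then $R\ge\frac\sigma5+\frac32x(1-\sigma)\ge f(\frac x2)$, since the middle expression decreases in $\sigma$. Moreover,
\[ f\big(\tfrac x2\big)-f(1)=\tfrac34(2-x)^2-\tfrac1{10}(2-x)\ge0. \]
Hence $R\ge f(1)=0.2+\frac32(2-x)(x-1)\ge0.2+0.61(x-1)$. As $h(v)=0$, the required bound follows from \eqref{phibound}.

\smallskip

\noindent{\it Case 3: $x>1.59$.} Here we use the fact, also exploited in \cite{hqs}, that several dense stars at one vertex make $Q$ large. Let $yz$ be an edge inside a star $S$ at $v$. A vertex of $N^+(v)\setminus S$ that is adjacent to $y$ forms a bad triangle with $vy$, and similarly for $z$. Thus $q(yz)\ge0.59k-b(vy)-b(vz)$. Summing over all edges inside stars at $v$, we obtain
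\[ Q\ge0.59k\sum_{S\text{ at }v}e(S)-2k\,b(v). \]
By \eqref{Qbound}, this gives $3\sum_{S\text{ at }v}e(S)\le1.862k^2+11b(v)$. Since $h(v)=0$,
\[ \Phi(v)\ge\sum_{S\text{ at }v}\Big(3\overline e(S)+\tfrac32|S|(k-|S|)\Big)=\tfrac32xk^2-3\sum_{S\text{ at }v}e(S). \]
So $\varphi\ge1.5x-1.862$, which exceeds $0.14+0.61(x-1)$ when $x>1.59$.
\end{proof}

\noindent{\it Proof of Theorem \ref{rainbow}: } Sum the inequality of Lemma \ref{vertexlemma} over all vertices. Since $\sum_vd^+(v)=nk$, $\sum_vb(v)=3b$ and $14n<37k$, we get
\[ \sum_v\Phi(v)\ge0.14nk^2-70b. \]
Together with \eqref{total}, this yields $0.0014nk^2\le73b$. But $k\ge0.379n$ and $b=O(n^{5/2})$, so this is impossible for large $n$.
\quad\quad$\Box$

\end{document}
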